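\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Caccetta--H\"aggkvist conjecture holds up to an additive constant of $9/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1978, Caccetta and H\"aggkvist conjectured that every $n$-vertex digraph
with minimum out-degree at least $r$ has a directed cycle of length at most
$\lceil n/r\rceil$.

We show that, for all $n$ and $r$, there is a directed cycle of length less
than $n/r+9/4$. The previous best additive constant was $5/2$. The main tool
is a weighted version of the problem which allows out-degrees on many
different scales and is preserved on passing to a ball.
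\end{abstract}
\maketitle

\section{Introduction}
All digraphs in this paper are finite and nonempty, and have no loops or
parallel arcs. Opposite arcs are allowed. The \emph{girth} of a digraph is the
length of its shortest directed cycle. Our subject is the following conjecture.

\begin{conjecture}[\cite{CH}]\label{conj:ch}
Every $n$-vertex digraph with minimum out-degree at least $r\ge1$ has girth at
most $\lceil n/r\rceil$.
\end{conjecture}

A long line of work bounds the girth by $n/r+c$ for an absolute constant $c$.
Chv\'atal and Szemer\'edi~\cite{CS} obtained $c=2500$, Nishimura~\cite{Ni}
obtained $c=304$, and Shen~\cite{Shen02} obtained $c=73$. Two recent preprints
go much further. Liu~\cite{Liu} proved the bound $\lfloor n/r\rfloor+4$, and
Arendacz, Grzesik, Kuc and Sikora proved the following. We quote both results
from~\cite{AGHL}.

\begin{theorem}[\cite{AGKS}]\label{thm:agks}
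Every $n$-vertex digraph with minimum out-degree at least $r\ge1$ has girth at
most $n/r+5/2$.
\end{theorem}

The same question has been studied for Aharoni's generalization of
Conjecture~\ref{conj:ch}, which asks for a rainbow cycle of length at most
$\lceil n/r\rceil$ in a simple $n$-vertex graph with $n$ color classes of size
at least $r$~\cite{ADH}. Hompe and Huynh~\cite{HH} found one of length at most
$n/r+O(r^5\log^2r)$. Hao, Lei, Liu and Xu~\cite{HLLX} reduced the error to
$5000$. Both proofs call on an additive bound for digraphs.

Our main theorem improves Theorem~\ref{thm:agks}.

\begin{theorem}\label{thm:main}
Every $n$-vertex digraph with minimum out-degree at least $r\ge1$ has girth
less than
\[
\frac nr+\frac94 .
\]
\end{theorem}

\begin{corollary}\label{cor:one}
If $\lceil n/r\rceil-n/r\ge 1/4$, then every $n$-vertex digraph with minimum
out-degree at least $r$ has girth at most $\lceil n/r\rceil+1$.
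\end{corollary}
\begin{proof}
The girth is an integer less than $n/r+9/4\le\lceil n/r\rceil+2$.
\end{proof}

The proof also gives a statement about every vertex, which Conjecture~\ref{conj:ch}
does not provide.

\begin{theorem}\label{thm:ball}
Let $g\ge11$, and let $D$ have girth greater than $g$ and minimum out-degree at
least $r\ge 1$. For every integer $1\le t\le g/2$, every vertex of $D$ reaches
more than $(t-5/8)r$ other vertices by paths of length at most $t$.
\end{theorem}

These results fall short of Conjecture~\ref{conj:ch}, and we make no claim
about its rainbow version. A natural next goal is to remove the hypothesis
from Corollary~\ref{cor:one}, which amounts to replacing $9/4$ by $2$.
Theorem~\ref{thm:main} covers half of the distance from
Theorem~\ref{thm:agks} to that goal.

Several ingredients come from earlier work. Studying the distance layers of a
minimal counterexample goes back to~\cite{CS}. Charging extra for vertices of
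small out-degree, so that induction applies to a ball, is the idea behind
Shen's defect theorem~\cite{Shen00}, which is also used in~\cite{HH}. Liu
(see~\cite[Section 3.2]{AGHL}) bounds thin layers by applying a non-uniform
theorem from~\cite{ABCGZ} to a ball. Counting pairs at two complementary radii,
and counting walks that return to earlier layers, appear in~\cite{AGHL}. What
we add is the notion of a \emph{grading}, the growth theorem for graded
digraphs (Theorem~\ref{thm:growth}), and its use in Lemma~\ref{lem:thin}.

\subsection*{Paper Outline}
Section~\ref{sec:prelim} fixes notation and disposes of small girth. In
Section~\ref{sec:setup} we define gradings and prove a key lemma, and in
Section~\ref{sec:graded} we deduce the growth theorem. We use it in
Section~\ref{sec:thin} to constrain a distance layer with fewer than $r$
vertices. Section~\ref{sec:balls} completes the proofs.

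\section{Preliminaries}\label{sec:prelim}
A digraph is \emph{$g$-free} if it has no directed cycle of length at most $g$.
Theorem~\ref{thm:main} says that, for every $g\ge1$, a $g$-free $n$-vertex
digraph with minimum out-degree at least $r\ge1$ satisfies
\begin{equation}\label{eq:goal}
n>(g-5/4)\,r .
\end{equation}

Let $d(u,v)$ be the least length of a directed walk \emph{of positive length}
from $u$ to $v$, or $\infty$ if there is none. In a $g$-free digraph we have
$d(v,v)>g$, and
\begin{equation}\label{eq:pair}
d(u,v)+d(v,u)>g\qquad\text{for all vertices $u,v$, not necessarily distinct.}
\end{equation}

For small $g$ we use a result of Ai, Gutin, Hao and Liu. It is the only outside
result that we need.

\begin{theorem}[{\cite[Proposition 3.1]{AGHL}}]\label{thm:small}
An $n$-vertex digraph with girth at least $m$ and minimum out-degree at least
$r$ satisfies $n\ge T(m)r$, where
\[
\begin{array}{c|cccccccc}
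m&4&5&6&7&8&9&10&11\\\hline
T(m)&2.618&3.414&4.34&5.324&6.21&7.16&8&8.8
\end{array}
\]
\end{theorem}

\begin{corollary}\label{cor:small}
Inequality~\eqref{eq:goal} holds for $g\le10$.
\end{corollary}
\begin{proof}
For $g\le2$ it follows from $n>r$. For $3\le g\le10$ we have
$T(g+1)\ge g-1.2$.
\end{proof}

\section{The Set-up}\label{sec:setup}
From now on $g\ge11$ is fixed, all digraphs are $g$-free, and
\[
a=\lfloor g/2\rfloor,\qquad b=\lceil g/2\rceil,\qquad q=g/4,\qquad H=g-3 .
\]

A \emph{grading} of $D$ gives each vertex $u$ an integer \emph{level}
$\ell(u)\ge0$, and gives a positive weight $w(u,i)$ to each of the
\emph{nodes} $(u,0),\dots,(u,\ell(u))$, subject to
\[
w(u,i+1)\ge q\,w(u,i)\qquad(0\le i<\ell(u)).
\]
We call $(u,\ell(u))$ the \emph{top node} of $u$, and we write $w(D)$ for the
total weight of all nodes. A vertex $u$ is \emph{satisfied} if either
\begin{enumerate}
\item[(A)] some out-neighbor of $u$ has level less than $\ell(u)$, or
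\item[(B)] all out-neighbors of $u$ have level at least $\ell(u)$, and
$\sum_{z\in N^+(u)}w(z,\ell(u))\ge1$.
\end{enumerate}
The grading is \emph{proper} if every vertex is satisfied. For example, if $D$
has minimum out-degree at least $r$, then giving each vertex level $0$ and
weight $1/r$ is a proper grading of total weight $n/r$. Higher levels are meant
for vertices at the edge of a ball, which keep only a few of their
out-neighbors. By (A), a single arc back into the interior is enough for such a
vertex.

Given a \emph{root} $v$, define the \emph{time} of a node and of a vertex by
\[
\tau(u,i)=d(v,u)+i-\ell(v),\qquad \tau(u)=\tau(u,\ell(u)).
\]
For an integer $t$, let $W_t=W_t(v)$ be the total weight of the nodes of time at
most $t$, and let $\sigma_t=W_t-W_{t-1}$. The following is our key lemma.

\begin{lemma}\label{lem:key}
Let $D$ be a graded digraph with root $v$, and assume that every properly graded
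digraph with fewer vertices has total weight at least $H$. Let $0\le t\le g$,
and suppose that $v$ and all vertices of time at most $t$ are satisfied. If
$\sigma:=\sigma_{t+1}<1$, then
\begin{equation}\label{eq:crude}
W_t\ge H(1-\sigma),
\end{equation}
and at least one of the following holds:
\begin{align}
W_t+q\sigma_t&\ge Hq(1-\sigma),\label{eq:alt1}\\
W_t+q\sigma_t&\ge H-(H/q-1)\sigma.\label{eq:alt2}
\end{align}
\end{lemma}

\begin{proof}
Let $U=\{u:\tau(u)\le t\}$. Since $\tau(v)=d(v,v)>g$, we have $v\notin U$. Let
$\nu$ be the total weight of the nodes of time $t$ that are not top nodes. Each
of them is followed by a node of time $t+1$ and at least $q$ times its weight,
so $\nu\le\sigma/q$.

Let $u\in U$ and $z\in N^+(u)$. Then $d(v,z)\le d(v,u)+1$, so
\begin{equation}\label{eq:step}
\tau(z,i)\le\tau(u)+1+i-\ell(u)\qquad(0\le i\le\ell(z)).
\end{equation}
If $\ell(z)<\ell(u)$, then $\tau(z)\le\tau(u)$, and so $z\in U$.

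Suppose instead that $u$ satisfies (B) and $z\notin U$. The node $(z,\ell(u))$
has time at most $\tau(u)+1\le t+1$, while the top node of $z$ has time at
least $t+1$. Hence $z$ has a node of time $t+1$ and weight at least
$w(z,\ell(u))$. If $\tau(u)<t$, then $z$ also has such a node of time $t$, and
that node is not a top node. It follows that
\begin{equation}\label{eq:kept}
\sum_{z\in N^+(u)\cap U}w(z,\ell(u))\ge
\begin{cases}1-\sigma&\text{in all cases},\\ 1-\nu&\text{if }\tau(u)<t.\end{cases}
\end{equation}
The same reasoning applies to $u=v$, with $0$ in place of $\tau(u)$
in~\eqref{eq:step}. As $\sigma<1$, it shows that $U\ne\emptyset$.

After all weights are divided by $1-\sigma$, the grading of $D[U]$ is proper.
Its total weight is at most $W_t/(1-\sigma)$, which proves~\eqref{eq:crude}.

For the second assertion, return to the original weights and let
$Z=\{u:\tau(u)=t\}$. Raise the level of each $u\in Z$ by one, giving its new top
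node $q$ times the weight of the old one. Write $\ell'$ for the new levels. The
total weight on $U$ is now at most $W_t+q(\sigma_t-\nu)$. We examine the
vertices of $D[U]$.

Let $u\in U\setminus Z$. If $u$ satisfied (A) by means of $z$, then
$\tau(z)\le\tau(u)<t$, so $z\in U\setminus Z$ and (A) still holds. If $u$
satisfied (B), then its sum in $D[U]$ is at least $1-\nu$
by~\eqref{eq:kept}.

Now let $u\in Z$. If $u$ satisfied (A) by means of $z$, then $z\in U$ and
$\ell'(z)\le\ell(z)+1<\ell'(u)$, so (A) still holds. If $u$ satisfied (B), then
either it now satisfies (A), or every $z\in N^+(u)\cap U$ has a node
$(z,\ell(u)+1)$. In the latter case these nodes have total weight at least
$q(1-\sigma)$ by~\eqref{eq:kept}.

Dividing all weights by $\min\{1-\nu,q(1-\sigma)\}$ therefore gives a proper
grading of $D[U]$. Hence
\[
W_t+q(\sigma_t-\nu)\ge H\min\{1-\nu,\ q(1-\sigma)\}.
\]
If the minimum is $q(1-\sigma)$, we obtain~\eqref{eq:alt1}. Otherwise
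$W_t+q\sigma_t\ge H-(H-q)\nu$, and $\nu\le\sigma/q$ gives~\eqref{eq:alt2}.
\end{proof}

\section{Graded Digraphs}\label{sec:graded}
For integers $i,t\ge1$, put
\[
e_i=\frac{1+i/q}{H+1}=\frac{1+4i/g}{g-2},\qquad
\varphi(t)=t-\sum_{i=1}^{t-1}e_i=t-\frac{(t-1)(1+2t/g)}{g-2},
\]
and put $\varphi(t)=0$ for $t\le0$. Note that $e_i\le1/3$ for $i\le b-1$. Set
\[
\Phi=\varphi(a)+\varphi(b)=
\begin{cases}g-2&\text{if $g$ is even},\\[2pt]
g-2-\dfrac1{g(g-2)}&\text{if $g$ is odd}.\end{cases}
\]
In particular $\Phi>g-2.011$. We first record three numerical facts.

\begin{lemma}\label{lem:phi}
Let $\rho=1+\dfrac{q+2-H/q}{H-1}$ and $\gamma=\dfrac{2g}{(g-2)^2}$.
\begin{enumerate}
\item[(i)] We have $\rho\ge6/5$, and
$\rho\,(H-\varphi(t+1))\ge q\,(\varphi(t+1)-\varphi(t-1))$ for $2\le t\le b-1$.
\item[(ii)] For $T\in\{a,b\}$ and every integer $k\ge0$, we have
$\varphi(T-k)\ge\varphi(T)-k(1-e_1)$.
\item[(iii)] We have $1/\varphi(a-1)+1/\varphi(b-1)\le2\gamma$.
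\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\rho=\frac54-\frac{g-12}{g(g-4)}\ge\frac65$. Decreasing $t$ by one
increases the left side by $\rho(1-e_t)\ge4/5$, and the right side by only
$2/(g-2)$. So we may take $t=b-1$. The right side is then
$q(2-e_{b-1}-e_{b-2})\le(g-3)/2$.

If $g$ is even, then $H-\varphi(b)=(g-4)/2$, and $\frac65(g-4)\ge g-3$. If $g$
is odd, then $H-\varphi(b)>(g-5)/2$, and $\frac65(g-5)\ge g-3$ for $g\ge15$.
For $g=11$ the left and right sides are $3.99\ldots$ and $3.88\ldots$\,. For
$g=13$ they are $5.13\ldots$ and $4.90\ldots$\,.

(ii) For $k<T$ this holds because $e_i\ge e_1$. For $k\ge T$ it suffices that
$\sum_{i<T}e_i\ge Te_1$. This is equivalent to $2T(T-3)\ge g$, which holds
because $T\ge(g-1)/2\ge5$.

(iii) If $g$ is even, then
$\varphi(a-1)=a-2+e_{a-1}\ge(g-4)/2+2/g=1/\gamma$. If $g$ is odd, put
$A=\varphi(b-1)=\varphi(a)$ and $B=\varphi(a-1)$. Then
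$A\ge(g-3)/2+3/(2g)$ and $A-B=1-3/g$, so $A+B\ge g-4+6/g$. Therefore
\[
\frac4{1/A+1/B}=A+B-\frac{(A-B)^2}{A+B}\ge g-4+\frac6g-\frac1{g-4}
\ge g-4+\frac4g=\frac2\gamma.\qedhere
\]
\end{proof}

For a node $\xi=(v,i)$, call $k(\xi)=\ell(v)-i$ its \emph{depth}, and let
\[
R_T(\xi)=\{(u,j):d(v,u)+j-i\le T\}.
\]
Thus $R_T(\xi)$ has weight $W_{T-k(\xi)}(v)$. By~\eqref{eq:pair},
\begin{equation}\label{eq:anti}
\text{no two nodes $\xi,\zeta$ satisfy both $\zeta\in R_a(\xi)$ and
$\xi\in R_b(\zeta)$,}
\end{equation}
and this includes the case $\xi=\zeta$. We can now prove the growth theorem.

\begin{theorem}\label{thm:growth}
Let $D$ be a graded digraph.
\begin{enumerate}
\item[(i)] Let $v$ be a root and $1\le T\le b$. If $v$ and all vertices of time
less than $T$ are satisfied, then $W_T(v)\ge\varphi(T)$.
\item[(ii)] If the grading is proper, then $w(D)\ge H$ and
$w(D)\ge\Phi-2N/H$, where $N=\sum_\xi k(\xi)w(\xi)$.
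\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $|V(D)|$, so that Lemma~\ref{lem:key} is available.

(i) We show that $W_{t+1}\ge\varphi(t+1)$ for $t=0,\dots,T-1$ in turn. Write
$\sigma=\sigma_{t+1}$. If $\sigma\ge1$, this follows from $W_t\ge\varphi(t)$.
So assume that $\sigma<1$.

For $t=0$, inequality~\eqref{eq:crude} gives $W_1=W_0+\sigma\ge1$. For $t=1$ it
gives $W_2\ge1+(1-1/H)W_1\ge2-1/H\ge2-e_1$. Now let $t\ge2$.

Suppose that~\eqref{eq:alt1} holds. Then
\[
W_{t+1}\ge1+\Bigl(1-\frac1H-\frac1{qH}\Bigr)W_t+\frac{W_{t-1}}H .
\]
Both coefficients are positive, so
\[
W_{t+1}\ge\varphi(t)+1-\frac{\varphi(t)/q+1-e_{t-1}}H .
\]
This is at least $\varphi(t)+1-e_t=\varphi(t+1)$, because
\[
He_t+e_{t-1}=1+\frac{t-1/(H+1)}q\ge1+\frac{\varphi(t)}q .
\]

Suppose that~\eqref{eq:alt2} holds and that $W_{t+1}<M:=\varphi(t+1)$.
Substituting $W_t=W_{t+1}-\sigma$ in~\eqref{eq:crude} and~\eqref{eq:alt2} gives
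\[
(H-1)\sigma>H-M,\qquad q\sigma_t+(H/q-2)\sigma>H-M .
\]
Add $\rho-1$ times the first inequality to the second. This gives
$q(\sigma_t+\sigma)>\rho(H-M)$. By Lemma~\ref{lem:phi}(i),
\[
W_{t+1}=W_{t-1}+\sigma_t+\sigma>\varphi(t-1)+\bigl(M-\varphi(t-1)\bigr)=M,
\]
a contradiction.

(ii) By part (i) and Lemma~\ref{lem:phi}(ii), every node $\xi$ satisfies
\begin{equation}\label{eq:node}
w(R_a(\xi))+w(R_b(\xi))\ge\Phi-2(1-e_1)k(\xi).
\end{equation}
Multiply by $w(\xi)$ and sum over $\xi$. By~\eqref{eq:anti}, the left side sums
to at most $w(D)^2$. Hence
\begin{equation}\label{eq:total}
w(D)\ge\Phi-2(1-e_1)N/w(D).
\end{equation}
The nodes of depth at least $k$ have total weight at most $q^{-k}w(D)$. Summing
over $k\ge1$ gives $N\le w(D)/(q-1)$.

If $g\ge12$, then $q\ge3$, and so $w(D)\ge\Phi-1+e_1\ge H$. If $g=11$, then
$e_1=15/99$, and so $w(D)\ge9-1/99-96/99>H$. The second assertion follows
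from~\eqref{eq:total} and $w(D)\ge H$.
\end{proof}

\section{Thin Layers}\label{sec:thin}
In this section and the next, $D$ is a digraph in which every vertex has
out-degree exactly $r\ge1$, and $v$ is a vertex of $D$. For $1\le t\le b$, let
\[
S_t=\{u:d(v,u)=t\},\qquad B_t=S_1\cup\dots\cup S_t,\qquad
s_t=|S_t|/r,\qquad x_t=|B_t|/r .
\]
We call $|X|/r$ the \emph{mass} of a vertex set $X$. Note that $x_1=1$ and
$v\notin B_t$.

For $t<b$, the vertices of $B_{t-1}$ have all their out-neighbors in $B_t$, and
those of $S_t$ have all their out-neighbors in $B_t\cup S_{t+1}$. Therefore
\begin{equation}\label{eq:inner}
D[B_t]\text{ has minimum out-degree at least }(1-s_{t+1})r .
\end{equation}
The next lemma shows that $1-s_{t+1}$ is small unless $S_t$ is large.

\begin{lemma}\label{lem:thin}
Let $2\le t<b$, suppose that $\delta:=1-s_{t+1}>0$, and let
$Q=\max\{q,1/\delta\}$. Then
\begin{equation}\label{eq:plain}
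\Phi\le x_t+(Q+2/H)s_t .
\end{equation}
If in addition $0<s_t\le1$ and $\gamma x_{t-1}\le2$, then
\begin{equation}\label{eq:refined}
\Phi\le(Q+1)s_t+\frac2{Q+1}+\gamma x_{t-1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Grade $D'=D[B_t]$ as follows. The vertices of $B_{t-1}$ get level $0$ and those
of $S_t$ get level $1$. Each node $(u,0)$ gets weight $1/r$, and each node
$(u,1)$ gets weight $Q/r$.

Every vertex of $B_{t-1}$ satisfies (B). A vertex of $S_t$ with an out-neighbor
in $B_{t-1}$ satisfies (A). Any other vertex of $S_t$ has at least $\delta r$
out-neighbors in $S_t$ by~\eqref{eq:inner}, and so satisfies (B). Thus the
grading is proper. It has total weight $x_t+Qs_t$, and $N=s_t$. Now
Theorem~\ref{thm:growth}(ii) gives~\eqref{eq:plain}.

For~\eqref{eq:refined}, write $x=x_{t-1}$ and $s=s_t$. The idea is that a
typical vertex of $B_{t-1}$ reaches much of $S_t$, which limits how much of
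$B_{t-1}$ can be reached from $S_t$.

For $z\in B_{t-1}$ and $T\in\{a,b\}$, define two masses:
\begin{itemize}
\item $C_T(z)$ is the mass of the set of $u\in S_t$ with $d(z,u)\le T-1$ in $D'$;
\item $X_T(z)$ is the mass of the set of $u\in B_{t-1}$ with $d(z,u)\le T-1$ in
$D[B_{t-1}]$.
\end{itemize}
We claim that
\begin{equation}\label{eq:cover}
C_T(z)\ge1-X_T(z)/\varphi(T-1).
\end{equation}
We may assume that $C:=C_T(z)<1$. Consider $z$ and the vertices within distance
$T-2$ of $z$ in $D[B_{t-1}]$. Each of them has at most $Cr$ out-neighbors in
$S_t$, and hence at least $(1-C)r$ in $B_{t-1}$. Give every vertex of
$D[B_{t-1}]$ level $0$ and weight $1/((1-C)r)$. Then
Theorem~\ref{thm:growth}(i) gives $X_T(z)/(1-C)\ge\varphi(T-1)$, which
is~\eqref{eq:cover}.

Since $2(T-1)\le g$, inequality~\eqref{eq:pair} gives
$\frac1r\sum_zX_T(z)\le x^2/2$. Combining this with~\eqref{eq:cover} and
Lemma~\ref{lem:phi}(iii), we get
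\begin{equation}\label{eq:coversum}
\frac1r\sum_{z\in B_{t-1}}\bigl(C_a(z)+C_b(z)\bigr)\ge2x-\gamma x^2 .
\end{equation}

Let $\mathcal F$ be the set of nodes of the vertices of $S_t$. Its weight is
$P=(Q+1)s$. By~\eqref{eq:node},
\begin{equation}\label{eq:front}
\sum_{\xi\in\mathcal F}w(\xi)\bigl(w(R_a(\xi))+w(R_b(\xi))\bigr)\ge\Phi P-2s .
\end{equation}
We bound the left side from above. By~\eqref{eq:anti}, the nodes of
$\mathcal F$ inside $R_a(\xi)$ and $R_b(\xi)$ contribute at most $P^2$ in total.

Now let $\zeta=(z,0)$ with $z\in B_{t-1}$. The set $R_b(\zeta)$ contains both
nodes of every vertex counted by $C_b(z)$. By~\eqref{eq:anti}, the nodes
$\xi\in\mathcal F$ with $\zeta\in R_a(\xi)$ therefore have total weight at most
$(Q+1)(s-C_b(z))$. The same holds with $a$ and $b$ exchanged.
By~\eqref{eq:coversum}, the left side of~\eqref{eq:front} is at most
\[
P^2+(Q+1)(2sx-2x+\gamma x^2).
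\]
Dividing by $P$ gives
\[
\Phi\le P+\frac2{Q+1}+\frac{\gamma x^2-2(1-s)x}{s}.
\]
Since $s\le1$ and $\gamma x\le2$, the last term is at most $\gamma x^2$.
\end{proof}

\section{Growing Balls}\label{sec:balls}
Let $h=g-5/4$ and $K=g-5/2\ge8.5$. Note that $\Phi>K+0.48$. Define
\[
y_1=h,\qquad y_t=K-\frac{2(t-1)^2}K\quad(2\le t\le b-1),\qquad
\eps_t=\frac1{y_t},\qquad \psi(t)=t-\sum_{i=1}^{t-1}\eps_i .
\]
We will show that $x_t\ge\psi(t)$ for all $1\le t\le b$. The sequence $(y_t)$
is decreasing, so $\eps_t\ge1/h$ and
\begin{equation}\label{eq:psi}
\psi(t)\le t-(t-1)/h .
\end{equation}
For $2\le t\le b-1$ we have $t-1\le(K-1/2)/2$. It follows that
\begin{equation}\label{eq:y}
y_t>4.7,\qquad y_{t-1}-y_t<2,\qquad\text{and hence}\qquad
\eps_{t-1}\ge0.7\,\eps_t .
\end{equation}

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item[(i)] For $2\le t\le b-1$, we have
\[
(y_t+1)(1-\eps_{t-1})+\frac2{y_t+1}+\gamma\,\psi(t-1)^2<\Phi .
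\]
\item[(ii)] We have $\psi(a)+\psi(b)>h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $m=t-1$. The first term equals $y_t+\theta$, where
$\theta=(y_{t-1}-y_t-1)/y_{t-1}$. We claim that $\theta\le1/8$. For $t=2$ we
have $\theta=(1/4+2/K)/h<0.05$. For $t\ge3$ we have
\[
y_{t-1}-y_t-1\le1-\frac3K,\qquad y_{t-1}\ge\frac K2+\frac52-\frac{25}{8K}.
\]
So it suffices that $K/2+167/(8K)\ge11/2$, which follows from the AM--GM
inequality.

By~\eqref{eq:psi}, we have $h\psi(m)\le m(g-2)+1-m/4$. Since $gK\le h^2$,
\[
\gamma\,\psi(m)^2\le\frac2K\Bigl(\frac{h\psi(m)}{g-2}\Bigr)^2
\le\frac2K\Bigl(m+\frac{1-m/4}{g-2}\Bigr)^2 .
\]
If $m\ge4$, this is at most $2m^2/K$. The left side of (i) is then at most
$K+1/8+2/5.7<K+0.48$.

If $m\le3$, it is at most $2m^2/K+0.06$, and also $y_t\ge K-18/K>6.3$. The left
side of (i) is then at most $K+1/8+2/7.3+0.06<K+0.48$.

(ii) We must show that $\Sigma:=\sum_{i<a}\eps_i+\sum_{i<b}\eps_i<5/4$. If
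$g=11$, then $\eps_1,\dots,\eps_5$ are at most
\[
0.1026,\quad0.1210,\quad0.1323,\quad0.1567,\quad0.2112,
\]
and so $\Sigma<1.24$. Assume that $g\ge12$, and let
$F(u)=\int_0^u\frac{dz}{1-2z^2}$. The integrand is convex, and $F(u)\ge u$.
Thus, for $T\in\{a,b\}$,
\[
\sum_{i<T}\eps_i\le\frac1h+\int_{1/2}^{T-3/2}\frac{dz}{K-2z^2/K}
\le\frac1h-\frac1{2K}+F\Bigl(\frac{T-3/2}K\Bigr).
\]
We have $2F(1/2)=\sqrt2\,\ln(1+\sqrt2)<1.2465$ and $F'(1/2)=2$. Moreover
$F''\le8$ on $[0,1/2]$, and $F''\le11$ on $[1/2,0.525]$. We also use
$2/K-2/h=5/(2Kh)$.

If $g$ is even, both arguments of $F$ equal $\frac12-\frac1{4K}$. Taylor's
theorem gives
\[
\Sigma\le2F(1/2)-\frac5{2Kh}+\frac1{2K^2}<1.2465 .
\]
If $g$ is odd, then $K\ge10.5$, and the arguments are $\frac12-\frac3{4K}$ and
$\frac12+\frac1{4K}$. Taylor's theorem gives
\[
\Sigma\le2F(1/2)-\frac5{2Kh}+\frac{2.6}{K^2}
=2F(1/2)+\frac{0.1K+3.25}{K^2(K+1.25)}<1.2465+0.0034<\frac54 .\qedhere
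\]
\end{proof}

\begin{lemma}\label{lem:ball}
Suppose that, for every nonempty proper subset $U$ of $V(D)$, the digraph $D[U]$
has minimum out-degree at most $|U|/h$. Then $x_t\ge\psi(t)$ for $1\le t\le b$.
\end{lemma}

\begin{proof}
The hypothesis and~\eqref{eq:inner} give
\begin{equation}\label{eq:ind}
1-s_{t+1}\le x_t/h\qquad(1\le t<b).
\end{equation}
In particular $x_1=\psi(1)$ and $x_2\ge2-1/h=\psi(2)$.

Suppose that the lemma is false, and take the least $t$ with
$x_{t+1}<\psi(t+1)$. Then $2\le t\le b-1\le(g-1)/2$. Put
\[
p=x_t-\psi(t)\ge0,\qquad z=x_{t-1}-\psi(t-1)\ge0,\qquad\delta=1-s_{t+1},
\]
so that
\begin{equation}\label{eq:pz}
s_t=1-\eps_{t-1}+p-z,\qquad\delta>\eps_t+p .
\end{equation}
By~\eqref{eq:ind} we have $1/h+p<(\psi(t)+p)/h$. Together
with~\eqref{eq:psi}, this gives $p<(t-1)/h$. Consequently
\begin{equation}\label{eq:sizes}
x_t<t,\qquad s_t<1+\frac{t-2}h\le\frac32-\frac{15}{8h}.
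\end{equation}
Also $s_t\ge1-x_{t-1}/h>0$ by~\eqref{eq:ind}. There are three cases.

\medskip\noindent\emph{Case 1: $\delta\ge1/q$.}
Here $Q=q$ and $q+2/H\le(g+1)/4$. By~\eqref{eq:plain} and~\eqref{eq:sizes},
\[
\Phi<\frac{g-1}2+\frac{g+1}4\Bigl(\frac32-\frac{15}{8h}\Bigr)
=\frac{7g-1}8-\frac{15(g+1)}{32h}.
\]
For $g=11$ the right side is less than $8.93$. For $g\ge12$ it is less than
$7g/8-0.59$. Both bounds contradict $\Phi>g-2.011$.

\medskip\noindent\emph{Case 2: $\delta<1/q$ and $s_t>1$.}
Here $Q=1/\delta$, and $p>\eps_{t-1}$ by~\eqref{eq:pz}. Since
$1-\eps_{t-1}>\eps_t$, the second fraction below decreases with $p$. Thus,
by~\eqref{eq:y},
\[
\frac{s_t}\delta<\frac{1-\eps_{t-1}+p}{\eps_t+p}
\le\frac1{\eps_t+\eps_{t-1}}\le\frac{y_t}{1.7}.
\]
Put $m=t-1$. By~\eqref{eq:plain} and~\eqref{eq:sizes},
\[
\Phi<1+m+\frac38+\frac{K-2m^2/K}{1.7}
\le\frac{11}8+\Bigl(\frac1{1.7}+\frac{1.7}8\Bigr)K<K,
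\]
a contradiction.

\medskip\noindent\emph{Case 3: $\delta<1/q$ and $s_t\le1$.}
Again $Q=1/\delta$. We have
\[
2\gamma x_{t-1}<\frac{2g(g-1)}{(g-2)^2}<3<Q+1 .
\]
Hence~\eqref{eq:refined} applies, and moreover
$\gamma x_{t-1}^2\le\gamma\psi(t-1)^2+(Q+1)z$.

Let $c=1-\eps_{t-1}-\eps_t$, so that $c>0.57$ by~\eqref{eq:y}.
By~\eqref{eq:pz} we have $s_t+z<c+\delta$. Therefore
\[
\Phi<f(\delta)+\gamma\psi(t-1)^2,\qquad\text{where}\quad
f(u)=\Bigl(1+\frac1u\Bigr)(c+u)+\frac{2u}{1+u}.
\]
For $0<u\le1/q\le4/11$ we have $f'(u)\le3-c/u^2<0$. Since
$\eps_t<\delta<1/q$, it follows that
\[
f(\delta)<f(\eps_t)=(y_t+1)(1-\eps_{t-1})+\frac2{y_t+1}.
\]
This contradicts Lemma~\ref{lem:psi}(i), and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:small}, it suffices to prove~\eqref{eq:goal} for
$g\ge11$. Suppose that it fails. Among the counterexamples for this $g$ and all
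values of $r$, choose one, $D$, with the fewest vertices. Delete arcs so that
every out-degree is exactly $r$.

By minimality, $D$ satisfies the hypothesis of Lemma~\ref{lem:ball}. By that
lemma and Lemma~\ref{lem:psi}(ii), every choice of the vertex $v$ gives
$|B_a|+|B_b|>hr$. By~\eqref{eq:pair}, the sum of $|B_a|+|B_b|$ over all $v$ is
at most $n^2$. Hence $n>hr$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Delete arcs so that every out-degree is exactly $r$. The hypothesis of
Lemma~\ref{lem:ball} holds by~\eqref{eq:goal}, which is now proved. For
$t\le a$, Lemma~\ref{lem:psi}(ii) gives
\[
t-\psi(t)\le\tfrac12\bigl(g-\psi(a)-\psi(b)\bigr)<\tfrac58 .
\]
Hence $|B_t|\ge\psi(t)r>(t-5/8)r$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABCGZ} R.~Aharoni, E.~Berger, M.~Chudnovsky, H.~Guo and S.~Zerbib,
Non-uniform degrees and rainbow versions of the Caccetta--H\"aggkvist
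conjecture, arXiv:2110.11183.

\bibitem{ADH} R.~Aharoni, M.~DeVos and R.~Holzman, Rainbow triangles and the
Caccetta--H\"aggkvist conjecture, \emph{J. Graph Theory} 92 (2019), 347--360.

\bibitem{AGHL} J.~Ai, G.~Gutin, Y.~Hao and X.~Liu, Directed girth in bipartite
digraphs, arXiv:2612.37087.

\bibitem{AGKS} Arendacz, Grzesik, Kuc and Sikora, preprint; reference [2]
of~\cite{AGHL}.

\bibitem{CH} L.~Caccetta and R.~H\"aggkvist, On minimal digraphs with given
girth, \emph{Congr. Numer.} 21 (1978), 181--187.

\bibitem{CS} V.~Chv\'atal and E.~Szemer\'edi, Short cycles in directed graphs,
\emph{J. Combin. Theory Ser. B} 35 (1983), 323--327.

\bibitem{HLLX} Y.~Hao, H.~Lei, J.~Liu and Z.~Xu, A uniform additive bound for
rainbow girth in Aharoni's conjecture, arXiv:2611.39670.

\bibitem{HH} P.~Hompe and T.~Huynh, Aharoni's rainbow cycle conjecture holds up
to an additive constant, arXiv:2212.05697.

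\bibitem{Liu} Liu, preprint; reference [9] of~\cite{AGHL}.

\bibitem{Ni} T.~Nishimura, Short cycles in digraphs, \emph{Discrete Math.} 72
(1988), 295--298.

\bibitem{Shen00} J.~Shen, On the girth of digraphs, \emph{Discrete Math.} 211
(2000), 167--181.

\bibitem{Shen02} J.~Shen, On the Caccetta--H\"aggkvist conjecture,
\emph{Graphs Combin.} 18 (2002), 645--654.
\end{thebibliography}
\end{document}
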